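# Bounds and point identification for dependent competing risks with discrete regressors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mixed proportional hazards model for dependent competing risks, for which the known identification theorems require continuous regressors, and determine what discrete regressors identify. The answer depends on one integer, the *order* of the regressor support. All frailty moments up to this order are identified. For two risks and $M$ regressor values in general position, the order is exactly $2M-3$. No finite support identifies the model in general, and even the baseline hazards can be unidentified. However, a finite support of sufficiently high order identifies a model with finitely many frailty mass points, and for bounded frailties it gives bounds whose width decays factorially in the order. For a single log-linear regressor and any number of risks, we give a necessary and sufficient condition for identification. The proofs use alternating Taylor bounds and aggregate them over the covariate space.

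## 1 Introduction

The time and cause of the first failure do not identify the joint law of dependent latent failure times (Tsiatis, 1975). The mixed proportional hazards (MPH) model escapes this result through regressors. It gives each risk an unspecified baseline hazard and a frailty, and leaves the joint law of the frailties unrestricted. With one risk, a binary regressor identifies the model (Elbers and Ridder, 1982). With two risks, the theorems of Heckman and Honoré (1989) and Abbring and van den Berg (2003a) require the two regression functions to range over an open subset of the plane. This takes at least two continuous regressors, whereas many applications have only discrete ones. To our knowledge, it has remained open whether continuous regressors are needed, and what is identified without them.

We answer both questions, assuming that the cumulative baseline hazards have comparable size near time zero. Continuous regressors are not needed: one regressor with infinitely many values, such as an unbounded count, can identify a model with any number of risks. Finitely many values never suffice in general. With two risks, each additional value in general position identifies two further orders of frailty moments. This is enough to identify the mass-point specifications common in applied work against all nonparametric alternatives.

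Our bounds are in the spirit of the idea of Willems, Beyhum and Van Keilegom (2025) that the Peterson (1976) bounds, although wide at each covariate value, become informative when aggregated over the covariate space with instrumental functions. In the MPH model, Peterson's inequality leads to the first of a sequence of alternating Taylor bounds. We aggregate these one order at a time, using signed weights that eliminate the unknown baselines. Explicit pairs of observationally equivalent models show where the process stops.

### 1.1 Literature review

The closest result is that of Abbring and van den Berg (2003a), who weaken the large-support condition of Heckman and Honoré (1989) to an open-set condition. Their identification of treatment effects in duration models (Abbring and van den Berg, 2003b) rests on the same condition. Lee (2006) and Lee and Lewbel (2013) identify transformation and accelerated failure time models by differentiating with respect to continuous regressors. Hiabu, Lo and Wilke (2025) and Shih, Lo and Wilke (2026) use exclusion restrictions.

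For discrete regressors, Honoré and Lleras-Muney (2006) obtain bounds in an accelerated failure time model, and Akhmedov (2026) studies an Archimedean model with exclusion restrictions. Willems et al. (2025) bound regression coefficients while leaving the other risk unspecified. None of these papers treats the MPH model.

If the baselines were known and proportional, our problem would be close to recovering a law from its projections. Finitely many projections can determine a finitely supported law (Rényi, 1952; Heppes, 1956). Under a moment condition, directions lying in no projective hypersurface determine the law (Cuesta-Albertos, Fraiman and Ransford, 2007). Theorem 3(a) adapts the classical counterexample of that literature. Recovering moments from expansions at one point is also familiar from random coefficient models (Fox, Kim, Ryan and Bajari, 2012). The new difficulty here is that the baselines are unknown functions, which can absorb changes in the frailty law.

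### 1.2 Paper outline

Section 2 presents the model and the method. Section 3 states and discusses the results, and Section 4 applies them. All remaining proofs are in Supplementary material A.

## 2 Model and methodology

Let $K\ge2$, let $X$ take values in $\mathcal X$, and let $V\in[0,\infty)^K$ be unobserved and independent of $X$. The latent times satisfy

$$
\mathbb P(T_1>t_1,\dots,T_K>t_K\mid X=x,V)=\exp\Big\{-\sum_{j=1}^K\phi_j(x)\Lambda_j(t_j)V_j\Big\}. \tag{1}
$$

Here $\phi_j>0$ and $\Lambda_j(t)=\int_0^t\lambda_j<\infty$, with $\lambda_j$ positive and continuous on $(0,\infty)$. The frailties have finite means. We normalize $\mathbb EV_j=1$ and $\phi_j(x_0)=1$ at some $x_0\in\mathcal X$. A *model* is any specification with these properties. We observe $X$, $Y=\min_jT_j$ and the cause $\Delta$.

For vectors, $az$ denotes the componentwise product and $|z|=\sum_j|z_j|$. Define

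$$
\mathcal A=\{\phi(x):x\in\mathcal X\},\qquad u(t)=|\Lambda(t)|,\qquad L(z)=\mathbb Ee^{-z^\top V},\qquad H_j(z)=\mathbb E[V_je^{-z^\top V}].
$$

The subdensity of failure from cause $j$ is

$$
f_j(t\mid x)=\lambda_j(t)\phi_j(x)H_j(\phi(x)\Lambda(t)). \tag{2}
$$

### 2.1 A preliminary note on identification

Two models are *observationally equivalent* if they give the same $f_j(\cdot\mid x)$ for all $j$ and $x$. A model is *identified* if every equivalent model has the same $\phi$, $\Lambda$ and frailty law. Tildes refer to an equivalent model.

Since $H_j(0)=1$, the ratio $f_j(t\mid x)/f_j(t\mid x_0)$ tends to $\phi_j(x)$ as $t\downarrow0$. This standard argument shows that $\tilde\phi=\phi$. Observational equivalence therefore amounts to

$$
\tilde\lambda_j(t)\tilde H_j(a\tilde\Lambda(t))=\lambda_j(t)H_j(a\Lambda(t))\qquad\text{for all }a\in\mathcal A,\ t>0,\ j\le K. \tag{3}
$$

In particular, $\tilde\lambda_j/\lambda_j\to1$ as $t\downarrow0$.

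### 2.2 Conditional bounds

Peterson's bounds are

$$
\mathbb P(Y\le t,\Delta=j\mid x)\le\mathbb P(T_j\le t\mid x)\le\mathbb P(Y\le t\mid x).
$$

The density form of the first says that $f_j(t\mid x)$ is at most the density of $T_j$. Under (1), this gives $f_j\le\lambda_j\phi_j$, that is, $H_j\le1$.

To refine it, let $e_n(s)=\sum_{i=0}^n(-s)^i/i!$ and, for $m\ge2$,

$$
r_m(s)=(-1)^{m-1}\{e^{-s}-e_{m-2}(s)\}.
$$

With $r_1(s)=e^{-s}$, we have $r_m'=r_{m-1}$ and $r_m(0)=0$. Hence $r_m$ is increasing on $[0,\infty)$, lies between $0$ and $s^{m-1}/(m-1)!$, and is asymptotic to the latter as $s\downarrow0$. If $\mathbb E|V|^{m-1}<\infty$, then

$$
H_j(z)=S_{j,m-2}(z)+(-1)^{m-1}R_j(z), \tag{4}
$$

where $S_{j,n}(z)=\mathbb E[V_je_n(z^\top V)]$ and $R_j(z)=\mathbb E[V_jr_m(z^\top V)]$. If $\mathbb E|V|^m<\infty$, it follows that

$$
H_j(z)\text{ lies between }S_{j,m-2}(z)\text{ and }S_{j,m-1}(z),\qquad z\in[0,\infty)^K. \tag{5}
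$$

Both bounds are polynomials determined by the frailty moments up to order $m$.

### 2.3 Aggregation over the covariate space

At a single covariate value, the unknown $\lambda_j$ in (2) can absorb the slack $R_j$. We therefore contrast two points $a,b\in\mathcal A$, using the weights $(a_j-b_j)\Lambda_j(t)$. With $p=(a\Lambda)^\top V$ and $q=(b\Lambda)^\top V$,

$$
\sum_j(a_j-b_j)\Lambda_j\{R_j(a\Lambda)-R_j(b\Lambda)\}=\mathbb E[(p-q)\{r_m(p)-r_m(q)\}]. \tag{6}
$$

The integrand is nonnegative. This will force any equivalent model to have finite moments of order $m$, although only a finite mean is assumed of it. The difference between the $m$th moments of the two models then defines a homogeneous polynomial whose gradient is constant on $\mathcal A$.

**Definition.** The *order* $m(\mathcal A)$ is the largest $m\in\{1,2,\dots,\infty\}$ such that no nonzero homogeneous polynomial of degree between $2$ and $m$ has a gradient that is constant on $\mathcal A$.

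Considering quadratic forms shows that $m(\mathcal A)\ge2$ if and only if $\mathcal A$ lies in no affine hyperplane.

### 2.4 Overview

The data determine $\mathcal A$ and hence its order. Aggregation identifies the frailty moments up to that order. These moments bound $H_j$ through (5), and (2) then bounds the baselines.

## 3 Identification results

### 3.1 Modeling assumptions and theoretical results

We use the following assumptions.

- **(A1)** $\limsup_{t\downarrow0}\min_j\Lambda_j(t)/\max_j\Lambda_j(t)>0$.
- **(A2)** All moments of $V$ are finite, and no other law on $[0,\infty)^K$ has the same moments.

Assumption (A1) holds if every $\lambda_j$ has a finite positive limit at zero. Assumption (A2) holds if $\mathbb Ee^{\delta|V|}<\infty$ for some $\delta>0$. We call a model *regular* if it satisfies both. These assumptions are placed on the true model only. The competing models range over the whole class of Section 2.

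**Theorem 1.** *Assume (A1). Let $m$ be an integer with $2\le m\le m(\mathcal A)$ and $\mathbb E|V|^m<\infty$. In every equivalent model, $\tilde V$ has the same moments as $V$ up to order $m$, and $\tilde\Lambda-\Lambda=o(u^m)$ as $t\downarrow0$. If also $\mathbb E|V|^{m+1}<\infty$, then $\tilde\Lambda-\Lambda=O(u^{m+1})$.*

Although this result concerns time zero, it has consequences at every time.

**Theorem 2.** *Assume (A1).*

*(a) If $m(\mathcal A)=\infty$ and (A2) holds, the model is identified.*

*(b) If $V$ takes $k$ values and $m(\mathcal A)\ge2k$, the model is identified.*

*(c) Suppose that $V_j\le\bar v$ for all $j$, and let $m$ be an integer with $2\le m\le m(\mathcal A)$. Fix $\tau>0$ and set*

$$
\kappa=e^{\bar v(u(\tau)+1)},\qquad \varepsilon_m=\kappa e^{\kappa\bar vu(\tau)}\,\frac{(\bar vu(\tau))^m}{m!}.
$$

*If $\varepsilon_m<1$, every equivalent model satisfies, for $t\le\tau$,*

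$$
|\tilde\Lambda(t)-\Lambda(t)|\le\varepsilon_m,\qquad
|\tilde{\mathbb P}(T_j>t\mid x)-\mathbb P(T_j>t\mid x)|\le\phi_j(x)\varepsilon_m+\frac{(\bar v\phi_j(x)\Lambda_j(t))^m}{m!}.
$$

The next two theorems are converses. In each, $\phi$ is given and the two models constructed are regular.

**Theorem 3.** *(a) If a nonzero homogeneous polynomial vanishes on $\mathcal A$, then some model with independent risks is equivalent to a model with dependent risks. This applies to every finite $\mathcal A$.*

*(b) If $c^\top a=1$ on $\mathcal A$ for some $c$, then some model without frailty is equivalent to a model with two mass points and different baselines.*

**Theorem 4.** *Let $\mathcal A$ consist of $M\ge2$ points, no two of them proportional. There are two equivalent models with the following properties.*

1. *The first has independent risks, and the second has constant baseline hazards.*
2. *Their frailty moments agree up to order $2M-3$ and differ at order $2M-2$.*
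3. *$\Lambda(t)-\tilde\Lambda(t)=c\,t^{2M-2}+O(t^{2M-1})$ for some vector $c\ne0$.*

### 3.2 Computing the order

**Proposition 1.** *(a) Let $m\ge2$. Suppose that no nonzero homogeneous polynomial of degree $m-1$ vanishes on $\mathcal A$, and that $\mathcal A$ lies in no set $\{a:|c^\top a|=1\}$. Then $m(\mathcal A)\ge m$.*

*(b) If $K=2$, then $m(\mathcal A)=2M-3$ for almost every set $\mathcal A$ of $M\ge2$ points.*

The order is unchanged by rescaling coordinates, so the normalization of $\phi$ plays no role in (b). For two risks and $M\ge3$ values in general position, Theorems 1 and 4 thus match exactly. The moments are identified up to order $2M-3$, and the cumulative baselines up to an error $O(u^{2M-2})$. Neither statement can be improved.

### 3.3 Discussion

**Necessary and sufficient conditions.** By Theorem 3, identification of all regular models requires that $\mathcal A$ lie in no affine hyperplane and in no zero set of a nonzero homogeneous polynomial. By Theorem 2(a) and Proposition 1(a), these conditions are sufficient, with one exception that we leave undecided. The exception is a set $\mathcal A$ that satisfies both conditions but lies in the union of two hyperplanes $c^\top a=\pm1$.

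**Continuous regressors.** With continuous variation, (A1) and (A2) can be dropped. The following result contains the open-set theorem of Abbring and van den Berg (2003a) for our class of models. For two risks it can hold with a single regressor. Its proof uses the differentiation device of Lee (2006) and Lee and Lewbel (2013).

**Proposition 2.** *Suppose that $\mathcal A$ contains a continuously differentiable curve lying in no affine hyperplane. Suppose also that $\{a\Lambda(t):a\in\mathcal A,\ 0<t<t_0\}$ has nonempty interior for every $t_0>0$. Then the model is identified.*

**Limitations.** Assumption (A1) excludes Weibull baselines with unequal shapes. Theorems 3 and 4 show that some models are unidentified, not that all are. Finally, our results concern identification and use limits at time zero. We claim no rates of estimation.

## 4 Applications

### 4.1 A single regressor

**Corollary 1.** *Let $0\in\mathcal X\subset\mathbb R$ and $\phi_j(x)=e^{\beta_jx}$. Every regular model with these regression functions is identified if and only if*

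1. *$\mathcal X$ is infinite;*
2. *every $\beta_j$ is nonzero;*
3. *$\beta_2-\beta_1,\dots,\beta_K-\beta_1$ are linearly independent over $\mathbb Q$.*

For two risks, the last condition is simply $\beta_1\ne\beta_2$.

*Proof.* A nonzero real exponential sum has finitely many real zeros. Under condition 3, distinct monomials of equal degree in $\phi(x)$ have distinct exponents. By condition 1, no nonzero homogeneous polynomial vanishes on $\mathcal A$. Under conditions 2 and 3, the functions $c^\top\phi(x)\pm1$ are also nonzero exponential sums. Proposition 1(a) gives $m(\mathcal A)=\infty$, and Theorem 2(a) applies.

Conversely, if condition 1 fails, Theorem 3(a) applies. If $\beta_j=0$, then $a_j=1$ on $\mathcal A$ and Theorem 3(b) applies. If condition 3 fails, there is a nonzero integer vector $n$ with $\sum_jn_j=0$ and $n^\top\beta=0$. Writing $n=n^+-n^-$, the homogeneous polynomial $z^{n^+}-z^{n^-}$ vanishes on $\mathcal A$. ∎

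### 4.2 Dummy regressors

Let $K=2$, and suppose that $\mathcal A$ lies in no pair of lines $c^\top a=\pm1$. By Proposition 1(a), the order is at least the number of values of $\phi_1(x)/\phi_2(x)$. For example, four dummies that produce sixteen distinct ratios identify every model satisfying (A1) with at most eight mass points. The number of mass points need not be known.

### 4.3 Timing of events

In the model of Abbring and van den Berg (2003b), risk 1 is an outcome and risk 2 is entry into treatment. The outcome remains observed after treatment. Suppose that treatment multiplies the outcome hazard by a constant $\delta>0$.

**Corollary 2.** *Assume (A1), $\mathbb E|V|^2<\infty$ and $\mathbb E[V_1V_2]>0$. If $\mathcal A$ contains three non-collinear points, then $\delta$ is identified.*

*Proof.* The first event follows (1), so Theorem 1 identifies $\mathbb E[V_1V_2]$. At $x_0$, the density of treatment at $s$ followed by the outcome at $y>s$ is

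$$
\delta\lambda_1(y)\lambda_2(s)\,\mathbb E\big[V_1V_2e^{-\Lambda_2(s)V_2-\{\Lambda_1(s)+\delta(\Lambda_1(y)-\Lambda_1(s))\}V_1}\big].
$$

Divided by $f_1(y\mid x_0)f_2(s\mid x_0)$, this tends to $\delta\,\mathbb E[V_1V_2]$ as $y\downarrow0$. ∎

# Supplementary material

## A Lemmas and theorems

### A.1 Notation

For two equivalent models, let $I(m)$ be the following statement: their frailty moments up to order $m$ are finite and equal, and $\tilde\lambda_j/\lambda_j=1+o(u^{m-1})$ as $t\downarrow0$ for all $j$. By Section 2.1, $I(1)$ holds. Since $u$ is increasing, integration shows that $I(m)$ implies $\tilde\Lambda-\Lambda=o(u^m)$.

Let $L_0(z)=\prod_j(1+z_j)^{-1}$ be the Laplace transform of independent standard exponential frailties, and let $\Omega=\{z\in\mathbb C^K:\operatorname{Re}z_j\ge-2\text{ for all }j\}$.

### A.2 Lemmas

**Lemma 1.** *Assume (A1), $m(\mathcal A)\ge2$, $I(m-1)$ and $\mathbb E|V|^m<\infty$, where $m\ge2$. Then $\mathbb E|\tilde V|^m<\infty$ and $\tilde\Lambda-\Lambda=O(u^m)$. If $m\le m(\mathcal A)$, then $I(m)$ holds.*

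*Proof.* **Step 1: eliminating the baselines.** By $I(m-1)$, the models share the polynomial $S_{j,m-2}$, and $\tilde\Lambda-\Lambda=o(u^{m-1})$. Thus, for each $a\in\mathcal A$,

$$
S_{j,m-2}(a\tilde\Lambda)-S_{j,m-2}(a\Lambda)=o(u^{m-1}). \tag{S1}
$$

For $a,b\in\mathcal A$, equation (3) gives

$$
\tilde H_j(a\tilde\Lambda)-\tilde H_j(b\tilde\Lambda)=\frac{\lambda_j}{\tilde\lambda_j}\{H_j(a\Lambda)-H_j(b\Lambda)\}.
$$

The expression in braces is $O(u)$ because $V$ has finite second moments, and $\lambda_j/\tilde\lambda_j=1+o(u^{m-2})$. Combining this with (4) and (S1),

$$
\tilde R_j(a\tilde\Lambda)-\tilde R_j(b\tilde\Lambda)=R_j(a\Lambda)-R_j(b\Lambda)+o(u^{m-1}). \tag{S2}
$$

The right side is $O(u^{m-1})$.

**Step 2: finiteness of the moments.** By (A1), there are $t_n\downarrow0$ with $\Lambda(t_n)/u(t_n)\to\theta\in(0,\infty)^K$. The ratio $\tilde\Lambda(t_n)/u(t_n)$ has the same limit. Put $Z=\theta\tilde V$.

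Apply (6) to the second model. By (S2), its left side is $O(u^m)$. Divide by $u^m$ and apply Fatou's lemma along $t_n$ to obtain

$$
\mathbb E\big[(a^\top Z-b^\top Z)\{(a^\top Z)^{m-1}-(b^\top Z)^{m-1}\}\big]<\infty.
$$

The integrand is at least $\{(a-b)^\top Z\}^2(a^\top Z)^{m-2}$. Since $m(\mathcal A)\ge2$, for fixed $a$ we can choose $K$ points $b$ such that the differences $a-b$ span $\mathbb R^K$. The sum of these lower bounds is at least a positive multiple of $|Z|^m$, because $a>0$ and $Z\ge0$. Hence $\mathbb E|\tilde V|^m<\infty$.

**Step 3: equality of the moments.** Define

$$
P(z)=\mathbb E\{z^\top(\theta\tilde V)\}^m-\mathbb E\{z^\top(\theta V)\}^m.
$$

Divide (S2) by $u^{m-1}$ and let $t=t_n\downarrow0$. Dominated convergence gives $\partial_jP(a)=\partial_jP(b)$ for all $j$ and all $a,b\in\mathcal A$. If $m\le m(\mathcal A)$, then $P=0$. Since $\theta>0$, all moments of order $m$ agree.

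**Step 4: the baselines.** At $x_0$, equation (3) reads

$$
\frac{\tilde\lambda_j}{\lambda_j}-1=\frac{H_j(\Lambda)-\tilde H_j(\tilde\Lambda)}{\tilde H_j(\tilde\Lambda)}. \tag{S3}
$$

The denominator tends to one. By (4), (S1) and Step 2, the numerator is $O(u^{m-1})$, so $\tilde\Lambda-\Lambda=O(u^m)$.

If the moments of order $m$ agree, then $H_j(z)$ and $\tilde H_j(z)$ both equal $S_{j,m-1}(z)+o(|z|^{m-1})$ by dominated convergence. The numerator is then $o(u^{m-1})$, which proves $I(m)$. ∎

**Lemma 2.** *Let two equivalent models have the same finite second moments, and let $\nu\ge\max_{j,l}\mathbb E[V_jV_l]$. Set $\eta(t)=\max_j|\tilde H_j(\Lambda(t))-H_j(\Lambda(t))|$ and $\kappa=e^{\nu(u(\tau)+1)}$. If*

$$
\varepsilon=\kappa e^{\kappa\nu u(\tau)}\int_0^\tau\eta(t)\,du(t)<1,
$$

*then $|\tilde\Lambda-\Lambda|\le\varepsilon$ on $[0,\tau]$.*

*Proof.* On $[0,\infty)^K$ we have $|\tilde H_j(z)-\tilde H_j(z')|\le\nu|z-z'|$. Jensen's inequality under the law weighted by $\tilde V_j$ gives $\tilde H_j(z)\ge e^{-\nu|z|}$.

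Let $d=|\tilde\Lambda-\Lambda|$. If $t\le\tau$ and $d\le1$ on $[0,t]$, then (S3) yields

$$
d(t)\le\kappa\int_0^t(\eta+\nu d)\,du.
$$

Gronwall's inequality gives $d(t)\le\varepsilon<1$. Since $d$ is continuous and $d(0)=0$, it never reaches one on $[0,\tau]$. ∎

**Lemma 3.** *Let $D$ be holomorphic near $\Omega$ and real at real points. Suppose that $D(0)=0$, $\nabla D(0)=0$ and $|D(z)|\le\prod_j(1+|z_j|)^{-2}$ on $\Omega$. Then $L_0+D$ is the Laplace transform of a probability law on $[0,\infty)^K$ with unit means that satisfies (A2).*

*Proof.* For $\xi\in[-2,\infty)^K$, put

$$
g(v)=(2\pi)^{-K}\int_{\mathbb R^K}D(\xi+iy)e^{(\xi+iy)^\top v}\,dy.
$$

This function is real, does not depend on $\xi$ by Cauchy's theorem, and satisfies $|g(v)|\le\pi^{-K}e^{\xi^\top v}$. Letting $\xi_j\to\infty$ shows that $g(v)=0$ if $v_j<0$. Taking $\xi=(-2,\dots,-2)$ gives $|g(v)|\le\pi^{-K}e^{-2|v|}$.

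By Fourier inversion, $D$ is the Laplace transform of $g$. The function $e^{-|v|}+g(v)$ is positive on $[0,\infty)^K$ and has an exponential moment. The conditions at zero give total mass one and unit means. ∎

**Lemma 4.** *If $\mathcal A$ consists of $M\ge2$ pairwise non-proportional points, there is a homogeneous polynomial $P$ of degree $2M-2$ whose gradient equals a constant $c\ne0$ on $\mathcal A$.*

*Proof.* Choose a linear map $\Pi:\mathbb R^K\to\mathbb R^2$ under which the points remain pairwise linearly independent. For a binary form $P_0$ of degree $2M-2$ and $c_0\in\mathbb R^2$, the conditions $\nabla P_0(\Pi a)=c_0$ are $2M$ homogeneous linear equations in $2M+1$ unknowns. Take a nonzero solution.

If $c_0=0$, Euler's identity shows that $P_0$ has $M$ double projective zeros. This forces $P_0=0$, a contradiction. Hence $P=P_0\circ\Pi$ and $c=\Pi^\top c_0$ have the required properties. ∎

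### A.3 Proofs of Theorems 1–3

**Proof of Theorem 1.** Starting from $I(1)$, Lemma 1 gives $I(m)$ by induction. For the last assertion, apply Lemma 1 once more with $m+1$ in place of $m$. ∎

**Proof of Theorem 2.** In (a), Theorem 1 and (A2) show that $\tilde V$ and $V$ have the same law.

In (b), let $v^1,\dots,v^k$ be the mass points. The nonnegative polynomial $\prod_i\|v-v^i\|_2^2$ has degree $2k$, so its expectation under $\tilde V$ is zero. Thus $\tilde V$ is supported on the same points. Interpolating polynomials of degree $k-1$ show that the masses agree.

In both cases, Lemma 2 with $\eta=0$ gives $\tilde\Lambda=\Lambda$.

In (c), the models share the bounds (5). Therefore

$$
|\tilde H_j(z)-H_j(z)|\le\frac{\mathbb E[V_j(z^\top V)^{m-1}]}{(m-1)!}\le\frac{(\bar v|z|)^{m-1}}{(m-1)!}.
$$

Lemma 2 with $\nu=\bar v\ge1$ gives the first inequality. For the second, $\mathbb Ee^{-sV_j}$ and $\mathbb Ee^{-s\tilde V_j}$ both lie between $\mathbb Ee_{m-1}(sV_j)$ and $\mathbb Ee_m(sV_j)$. They thus differ by at most $(\bar vs)^m/m!$. Both are $1$-Lipschitz in $s$, which completes the proof. ∎

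**Proof of Theorem 3.** (a) Let $Q\ne0$ be homogeneous of degree $r$ and vanish on $\mathcal A$. For small $\epsilon>0$, Lemma 3 applies to

$$
D(z)=\epsilon z_1z_2Q(z)^2\prod_j(1+z_j/3)^{-2r-4}.
$$

Its gradient vanishes at $at$ for all $a\in\mathcal A$ and $t>0$. With $\Lambda_j(t)=t$, the transforms $L_0$ and $L_0+D$ therefore satisfy (3). They agree on the coordinate axes but are not identical. The first gives independent risks, so the second gives dependent risks. If $\mathcal A$ is finite, take $Q(z)=\prod_{a\in\mathcal A}(a_2z_1-a_1z_2)$.

(b) Choose $w>0$ with $w\max_j|c_j|<1$, and let $W=\pm w$ with equal probabilities. Take $\Lambda_j(t)=t$ and $V_j=1+c_jW$. For $a=\phi(x)$, the identity $c^\top a=1$ gives

$$
f_j(t\mid x)=a_je^{-t|a|}\{\cosh(wt)-c_jw\sinh(wt)\}.
$$

The same subdensities arise from $\tilde V_j=1$ and $\tilde\Lambda_j(t)=t-c_j\log\cosh(wt)$, whose derivatives are positive. ∎

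### A.4 Proof of Theorem 4

Put $m=2M-2$ and take $P$ and $c$ from Lemma 4. Let

$$
\sigma=\frac{2}{\min_{a\in\mathcal A}a_1},\qquad s=2\sigma\max_{a\in\mathcal A,\,j}a_j,\qquad \mathbb H=\{t\in\mathbb C:\operatorname{Re}t\ge-\sigma\}.
$$

We first choose a large integer $N$ and then a small $\epsilon>0$. Constants $C$ do not depend on $\epsilon$.

**Step 1: the first model.** Let $p_a(t)=\prod_j(1+a_jt)$ and

$$
h(t)=t^m(1+t/s)^{-N}\prod_{a\in\mathcal A}p_a(t)^3,\qquad \Lambda_j(t)=t+\epsilon c_jh(t).
$$

For large $N$ and small $\epsilon$, the hazards $\lambda_j$ are positive. The first model has these baselines and frailty transform $L_0$.

The second model will have $\tilde\Lambda_j(t)=t$ and transform $L_0+D$. By (3), it suffices to find $D$ as in Lemma 3 such that, for all $a\in\mathcal A$ and all $j$,

$$
\partial_jD(at)=y_{a,j}(t):=\lambda_j(t)\,\partial_jL_0(a\Lambda(t))-\partial_jL_0(at). \tag{S4}
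$$

Set also $y_a(t)=L_0(a\Lambda(t))-L_0(at)$, so that $y_a'=\sum_ja_jy_{a,j}$.

**Step 2: removal of the poles.** Write $h_{a,j}=a_jc_jh/(1+a_jt)$. Then $1+a_j\Lambda_j=(1+a_jt)(1+\epsilon h_{a,j})$, and

$$
y_a=\frac1{p_a}\Big\{\frac1{\prod_l(1+\epsilon h_{a,l})}-1\Big\},\qquad
y_{a,j}=\frac{-1}{(1+a_jt)p_a}\Big\{\frac{1+\epsilon c_jh'}{(1+\epsilon h_{a,j})\prod_l(1+\epsilon h_{a,l})}-1\Big\}.
$$

Each of $h'$ and $h_{a,l}$ is $p_a^2$ times a rational function whose only pole is at $-s$. For small $\epsilon$, we also have $|\epsilon h_{a,l}|\le1/2$ on $\mathbb H$. The apparent poles at the zeros of $p_a$ therefore cancel.

It follows that $y_a$ and $y_{a,j}$ are holomorphic on $\mathbb H$ and bounded there by $C\epsilon(1+|t|)^{-N'}$. The exponent $N'$ can be made arbitrarily large by increasing $N$. At zero,

$$
y_{a,j}(t)=-\epsilon mc_jt^{m-1}+O(t^m).
$$

**Step 3: the leading term.** Define

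$$
D_0(z)=-\epsilon mP(z)\prod_j(1+z_j/s)^{-N},\qquad w_a(t)=y_a(t)-D_0(at),\qquad w_{a,j}(t)=y_{a,j}(t)-\partial_jD_0(at).
$$

The functions $w_a$ and $w_{a,j}$ are holomorphic on $\mathbb H$ and obey bounds of the same form as in Step 2. Since $\nabla P(a)=c$, we have $w_{a,j}=O(t^m)$ at zero. Moreover, $w_a(0)=0$ and $w_a'=\sum_ja_jw_{a,j}$, so $w_a=O(t^{m+1})$.

**Step 4: interpolation.** Fix $a\in\mathcal A$. For each other $b\in\mathcal A$, choose a real linear form $\ell_b$ with $\ell_b(b)=0$ and $\ell_b(a)=1$. Put

$$
E_a(z)=\prod_{b\ne a}\ell_b(z)^2\prod_j(1+z_j/s)^{-m-3},
$$

$$
\alpha(t)=\frac{w_a(t)}{E_a(at)},\qquad \gamma_j(t)=\frac{w_{a,j}(t)-\alpha(t)\,\partial_jE_a(at)}{E_a(at)}.
$$

On $\mathbb H$, the function $E_a(at)$ vanishes only at zero, where it has order $m$. Also $\partial_jE_a(at)=O(t^{m-1})$. By Step 3, $\alpha$ and $\gamma_j$ are holomorphic on $\mathbb H$, and $\alpha(0)=0$.

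For large $N$, these functions are bounded by $C\epsilon$ on $\mathbb H$. This follows from the decay bounds when $|t|\ge\sigma/2$, and from the maximum principle when $|t|\le\sigma/2$.

With $\zeta=z_1/a_1$, define

$$
D_a(z)=E_a(z)\Big\{\alpha(\zeta)+\sum_{j\ge2}(z_j-a_j\zeta)\gamma_j(\zeta)\Big\}.
$$

Then $D_a(at)=w_a(t)$ and $\partial_jD_a(at)=w_{a,j}(t)$ for $j\ge2$. Differentiating the first identity in $t$ shows that the second also holds for $j=1$. On the ray through any $b\ne a$, the gradient of $D_a$ vanishes because of the factor $\ell_b^2$. Thus $D=D_0+\sum_aD_a$ satisfies (S4).

**Step 5: conclusion.** If $z\in\Omega$, then $\zeta\in\mathbb H$. Hence $D$ is holomorphic near $\Omega$, is real at real points, and satisfies

$$
|D(z)|\le C\epsilon(1+|z|)^{m+1}\prod_j(1+|z_j|)^{-m-3}\le C\epsilon\prod_j(1+|z_j|)^{-2}.
$$

Each $D_a$ is $O(|z|^{m+1})$ at zero, so $D=-\epsilon mP+O(|z|^{m+1})$. Lemma 3 applies for small $\epsilon$.

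The expansion of $D$ shows that the frailty moments agree below order $m$ and differ at order $m$. Finally, $\Lambda(t)-\tilde\Lambda(t)=\epsilon c\,t^m+O(t^{m+1})$. Both models are regular. ∎

### A.5 Proofs of the propositions

**Proof of Proposition 1.** (a) Let $P$ be homogeneous of degree $r\in\{2,\dots,m\}$ with $\nabla P=c$ on $\mathcal A$. For every $v\perp c$, the polynomial $z_1^{m-r}v^\top\nabla P(z)$ is homogeneous of degree $m-1$ and vanishes on $\mathcal A$. It is therefore zero.

If $c=0$, this gives $P=0$. Otherwise $P(z)=k(c^\top z)^r$ for a constant $k$, and $rk(c^\top a)^{r-1}=1$ on $\mathcal A$. Then $|c^\top a|$ is a nonzero constant on $\mathcal A$, which is excluded.

(b) Lemma 4 gives $m(\mathcal A)\le2M-3$ when no two points are proportional. For the reverse inequality, write the points as $s_id_i$, with distinct directions $d_i$ and scales $s_i>0$. Fix $2\le r\le2M-3$.

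A form $P$ of degree $r$ has gradient $c$ on $\mathcal A$ if and only if $\nabla P(d_i)=\omega_ic$ for all $i$, where $\omega_i=s_i^{1-r}$. This system is linear in $(P,c)$. At $\omega=(1,0,\dots,0)$, any solution $P$ has $M-1$ double projective zeros. Since $r<2M-2$, it follows that $P=0$ and $c=0$.

Some maximal minor of the system is thus a nonzero polynomial in $\omega$. For almost all scales, the system has only the zero solution. Taking all $r$ and applying Fubini's theorem completes the proof. ∎

**Proof of Proposition 2.** Equivalent models have the same overall survival function, so $L(a\Lambda)=\tilde L(a\tilde\Lambda)$ for $a\in\mathcal A$. Differentiate along the curve $a(s)$ and use (3):

$$
\sum_ja_j'(s)H_j(a(s)\Lambda)\Big(\Lambda_j-\frac{\lambda_j}{\tilde\lambda_j}\tilde\Lambda_j\Big)=0.
$$

Choose $K$ values of $s$ at which the vectors $a'(s)$ are linearly independent. Since $H_j\to1$, the resulting linear system is nonsingular on some interval $(0,t_0)$. On this interval, $\tilde\lambda_j/\tilde\Lambda_j=\lambda_j/\Lambda_j$. As $\tilde\Lambda_j/\Lambda_j\to1$ at zero, we obtain $\tilde\Lambda=\Lambda$ there.

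The analytic functions $L$ and $\tilde L$ now agree on an open set, so the frailty laws are equal. Both baselines solve $\Lambda_j'=f_j(t\mid x_0)/H_j(\Lambda)$, whose right side is locally Lipschitz in $\Lambda\in(0,\infty)^K$. They therefore agree for all $t$. ∎
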